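# Gromov–Wasserstein Optimization on the Line

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the problem of computing the quadratic Gromov–Wasserstein distance between two finitely supported measures on the real line. Sorting, once thought to solve it, is known to fail. We solve it exactly in strongly polynomial time, by showing that only polynomially many edge directions of the transportation polytope are relevant.

## 1 Introduction

Let $X,Y\subset\mathbb R$ be finite sets, with $N:=|X|+|Y|$, carrying positive masses $p(x)$ and $q(y)$ of total one each. A *coupling* is a map $\pi:X\times Y\to\mathbb R_+$ with marginals $p$ and $q$. The couplings form a transportation polytope $\Pi$. Put
$$w(x,y):=(xy,\;x^2y^2),\qquad w(\pi):=\sum_{x,y}\pi(x,y)\,w(x,y)\in\mathbb R^2 .$$
Let $c:\mathbb R^2\to\mathbb R$ be convex and nondecreasing in its second argument. Our problem is the following.

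**Convex coupling optimization on the line.** For such data, find $\pi\in\Pi$ maximizing $c(w(\pi))$.

Here are three instances of it.

**Example 1.1 Gromov–Wasserstein distance.** The square of this distance [7], with the usual squared Euclidean costs, is the minimum over $\Pi$ of
$$E(\pi):=\sum_{x,y}\sum_{x',y'}\big((x-x')^2-(y-y')^2\big)^2\,\pi(x,y)\,\pi(x',y').$$
Translating $X$ or $Y$ does not change $E$, so assume that both measures have mean zero. Expanding then gives $E(\pi)=K-4v-8u^2$, where $(u,v)=w(\pi)$ and $K$ does not depend on $\pi$. So this is our problem with $c(u,v)=v+2u^2$.

**Example 1.2 Quadratic assignment of points on a line.** Given reals $x_1,\dots,x_n$ and $y_1,\dots,y_n$, find a permutation $\sigma$ maximizing $\sum_{i,j}(x_i-x_j)^2(y_{\sigma(i)}-y_{\sigma(j)})^2$. This is Example 1.1 with all masses $1/n$, since a convex functional attains its maximum over $\Pi$ at a vertex. It is the subproblem on which the sliced Gromov–Wasserstein distance [13] is built.

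**Example 1.3 Fused distance.** Adding a transport term $\eta\sum\pi(x,y)(x-y)^2$ to $E(\pi)$, in the manner of [12], adds a constant and a multiple of $u$. So it is covered as well.

It was originally claimed in [13] that the increasing or the decreasing matching always solves Example 1.2. Beinert, Heiss and Steidl [1] disproved this. The work closest to ours is that of Dumont, Lacombe and Vialard [4]. They reduce Example 1.1 to the family of linear problems with profit $x^2y^2+\lambda xy$, note the role of the hyperbola $4xy=-\lambda$, and search numerically over $\lambda$. Ryner, Kronqvist and Karlsson [11] give a globally convergent cutting plane method in low dimension. To our knowledge, no exact polynomial time algorithm was known, even for Example 1.2.

The difficulty is that a parametric assignment problem can have $n^{\Omega(\log n)}$ breakpoints, see [6], so the special form of the profits must be used. A different special form, arising from rotations of planar point sets, was recently treated in [2].

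We use the method of Onn [8], developed further in [9]. A short list containing the edge directions of a polytope generates a zonotope that refines its projection, and one linear optimization for each vertex of the zonotope then suffices. The transportation polytope has exponentially many edge directions, so the method does not apply as it stands. We show that those which appear on the relevant part of the projection belong to an explicit list of polynomial size. With $c$ accessed through an evaluation oracle, this gives the following theorem.

**Theorem 1.4** *Convex coupling optimization on the line can be solved using $O(N^8)$ linear transportation problems, $O(N^8)$ evaluations of $c$, and polynomially many further arithmetic operations. For two lists of $n$ points of mass $1/n$ each, repetitions allowed, $O(n^5)$ operations and evaluations suffice.*

Transportation problems are solvable in strongly polynomial time [10]. Hence, for rational points and masses, the squared distance of Example 1.1 and an optimal coupling can be computed exactly in strongly polynomial time. The proof is specific to the line and to squared distances. We leave open the case of other powers of the distance, and that of points in the plane.

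## 2 Proof of the theorem

Consider the polygon
$$\mathcal P:=\{w(\pi):\pi\in\Pi\}\subset\mathbb R^2 .$$
Call a vertex or an edge of $\mathcal P$ *upper* if it is the set of maximizers of a functional $(\lambda,1)$ with $\lambda\in\mathbb R$. Every point of $\mathcal P$ lies weakly below a convex combination of upper vertices. So $c$ attains its maximum over $\mathcal P$ at an upper vertex, and it suffices to list these.

Fix $\lambda>0$ for now. By linear programming duality there are $\alpha:X\to\mathbb R$ and $\beta:Y\to\mathbb R$ with
$$\alpha(x)+\beta(y)\ \ge\ x^2y^2+\lambda xy\qquad\text{for all }(x,y)\in X\times Y,$$
and with equality on the support of every coupling maximizing $(\lambda,1)\cdot w(\pi)$. Pairs with equality are called *tight*. We view pairs both as points of the plane and as edges of a bipartite graph on disjoint copies of $X$ and $Y$.

Two pairs $(x,y),(x',y')$ are *concordant* if $(x-x')(y-y')>0$ and *discordant* if $(x-x')(y-y')<0$. Define
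$$D^+:=\{(x,y):x>0,\ 4xy\le-\lambda\},\qquad D^-:=\{(x,y):x<0,\ 4xy\le-\lambda\},\qquad D:=D^+\cup D^- .$$
The set $D^+$ lies in the open fourth quadrant and is closed under moving right or down. The set $D^-$ lies in the open second quadrant and is closed under moving left or up. In particular, two points of $D$ with a common coordinate lie in the same part of $D$. The whole setting is invariant under exchanging $X$ with $Y$, and under negating both.

**Proposition 2.1** *Tight pairs obey the following rules.*

1. *If $(x,y),(x',y')$ are concordant then $(x+x')(y+y')\ge-\lambda$. If they are discordant then $(x+x')(y+y')\le-\lambda$, that is, their midpoint is in $D$.*
2. *Two concordant tight pairs are never both in $D$.*
3. *Let $x'<x<x''$ and $z\ne y$. If $(x',y),(x'',y),(x,z)$ are tight, then $z^2<y^2$ and one of $(x',y),(x'',y)$ is in $D$.*

*Proof.* Add the equalities for $(x,y),(x',y')$ and compare with the inequalities for $(x,y'),(x',y)$. This gives
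$$(x-x')(y-y')\big((x+x')(y+y')+\lambda\big)\ \ge\ 0,$$
which is rule 1.

Two concordant points of $D$ lie in the same part. Each part is strictly convex, so their midpoint is interior to $D$. For tight pairs this contradicts rule 1, proving rule 2.

For rule 3, consider the polynomial
$$g(t):=(z^2-y^2)t^2+\lambda(z-y)t-\beta(z)+\beta(y).$$
It is not constant, and the dual constraints give $g(x')\le0$, $g(x)\ge0$, $g(x'')\le0$. So it is neither linear nor strictly convex, and $z^2<y^2$. Suppose $y>0$. Then $(x',y)$ and $(x,z)$ are discordant and $y+z>0$, so their midpoint is in $D^-$. The pair $(x',y)$ is above and to the left of that midpoint, so it is in $D^-$ too. If $y<0$, the same argument gives $(x'',y)\in D^+$. □

Place the points of $X$ on a circle in their natural order. A *chord of* $y\in Y$ joins two points of $X$ that both form tight pairs with $y$. If a chord of $y$ and a chord of $z\ne y$ had four distinct interlacing endpoints, rule 3 would give both $z^2<y^2$ and $y^2<z^2$. Thus
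$$\text{chords of distinct points of $Y$ do not cross,}\tag{1}$$
and likewise with $X$ and $Y$ exchanged. This leads to a description of the cycles of tight pairs.

**Proposition 2.2** *Let $C$ be a cycle of tight pairs with vertices $x_1<\dots<x_k$ and $y_1<\dots<y_k$, where $k\ge3$. Then, possibly after exchanging $X$ with $Y$, the cycle consists of the path*
$$y_1,\,x_1,\,y_2,\,x_2,\,\dots,\,y_k,\,x_k$$
*and the edge $(x_k,y_1)$. At most one edge of this path is in $D$.*

*Proof.* Each $y_j$ contributes the chord joining its two neighbors on $C$. By (1) these $k$ chords form a closed polygon without crossings, so they are the sides of the convex polygon $x_1x_2\cdots x_k$. Thus $C$ visits the $x_i$ in cyclic order, and likewise the $y_j$. Let $y_*$ be the vertex of $C$ with neighbors $x_1,x_k$, and let $x_*$ be the vertex with neighbors $y_1,y_k$. Note that $x_*\in\{x_1,x_k\}$ if and only if $y_*\in\{y_1,y_k\}$, since each says that $x_*$ and $y_*$ are adjacent on $C$.

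Suppose they are not adjacent, and put
$$s_1:=x_1+x_*\ <\ s_2:=x_*+x_k,\qquad t_1:=y_1+y_*\ <\ t_2:=y_*+y_k .$$
Rule 1, applied to the tight pairs $(x_1,y_*),(x_k,y_*),(x_*,y_1),(x_*,y_k)$, gives
$$s_1t_1\le-\lambda,\qquad s_2t_2\le-\lambda,\qquad s_1t_2\ge-\lambda,\qquad s_2t_1\ge-\lambda .$$
Hence $(s_2-s_1)(t_2-t_1)\le0$, a contradiction. So $(x_*,y_*)$ is an edge of $C$ with both coordinates extreme. Deleting it leaves a path along which the $x_i$ are monotone and the $y_j$ are monotone.

Suppose next that $(x_*,y_*)=(x_1,y_1)$. The edges of the path are then
$$(x_1,y_k),\ (x_2,y_k),\ (x_2,y_{k-1}),\ \dots,\ (x_{k-1},y_2),\ (x_k,y_2),\ (x_k,y_1).$$
The first and last are discordant, so their midpoint is in $D$. Exchanging $X$ with $Y$ if necessary, we may assume that it is in $D^-$. Every edge from $(x_1,y_k)$ through $(x_{k-1},y_2)$ is discordant with $(x_k,y_1)$. The corresponding midpoints are in $D$, and consecutive ones have a common coordinate, so they are all in $D^-$. The last of them gives
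$$y_1+y_2>0,\qquad (x_{k-1}+x_k)(y_1+y_2)\le-\lambda .$$
Since $x_1<x_{k-1}$, we get $(x_1+x_k)(y_1+y_2)<-\lambda$. This contradicts rule 1 for the concordant pairs $(x_1,y_1)$ and $(x_k,y_2)$. Negating both sets excludes $(x_*,y_*)=(x_k,y_k)$ as well. The two remaining cases correspond under the exchange of $X$ with $Y$. So we may take $(x_*,y_*)=(x_k,y_1)$, and $C$ has the stated form.

It remains to count the path edges in $D$. The edge $(x_k,y_1)$ is discordant with both $(x_1,y_2)$ and $(x_2,y_3)$. If both midpoints were in $D^-$, these two concordant edges would be in $D^-$, contrary to rule 2. So one midpoint is in $D^+$, and therefore $x_k>0>y_1$.

No edge $(x_i,y_{i+1})$ is in $D^+$, since otherwise the concordant edges $(x_i,y_i)$ and $(x_{i+1},y_{i+1})$ would be too. No edge $(x_i,y_i)$ is in $D^-$, since otherwise $1<i<k$ and the concordant edges $(x_{i-1},y_i)$ and $(x_i,y_{i+1})$ would be too. Two consecutive path edges are of different kinds and have a common coordinate, so they cannot both be in $D$. Two nonconsecutive path edges are concordant, so by rule 2 they cannot both be in $D$ either. □

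There are still exponentially many cycles of this form. We now bring in the masses, through shifted monotone couplings of the kind used for transport on the circle [3]. Let $P^-(x)$ and $P(x)$ be the total masses of the points of $X$ that are $<x$ and $\le x$ respectively. Define $Q^-(y)$ and $Q(y)$ similarly. For $\theta\in\mathbb R$, let $S_\theta$ be the set of pairs $(x,y)$ for which the open intervals
$$\big(P^-(x),\,P(x)\big)\qquad\text{and}\qquad\big(Q^-(y)+\theta,\,Q(y)+\theta\big)$$
intersect. Let $\mathcal C$ be the set of cycles which, on deletion of two suitable edges, fall into two paths, each contained in some $S_\theta$. The two values of $\theta$ may differ, and a path may be a single vertex. The set $\mathcal C$ does not depend on $\lambda$, and it is invariant under exchanging $X$ with $Y$.

**Proposition 2.3** *The set $\mathcal C$ has $O(N^8)$ members and can be listed in polynomial time. If a coupling $\pi$ maximizes $(\lambda,1)\cdot w(\pi)$ for some $\lambda>0$, and its support contains exactly one cycle $C$, then $C\in\mathcal C$.*

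*Proof.* The set $S_\theta$ changes only when an endpoint of an interval of the second kind passes an endpoint of an interval of the first kind. So there are $O(N^2)$ different sets $S_\theta$.

No $S_\theta$ contains two discordant pairs. Every cycle does: if $x$ is its smallest point in $X$, with neighbors $y<y'$, and $x'$ is the other neighbor of $y$, then $(x,y')$ and $(x',y)$ are discordant. So $S_\theta$ is a forest, and a path in it is determined by its ends. This gives $O(N^4)$ paths, and two paths can be closed into a cycle in at most two ways. The first claim follows.

Now let $\pi$ and $C$ be as stated. Every single pair lies in some $S_\theta$, so all cycles of length four are in $\mathcal C$. Otherwise, write $C$ as in Proposition 2.2. Delete $(x_k,y_1)$ and one edge of the path, choosing the edge in $D$ if there is one. We show that each of the two remaining paths lies in some $S_\theta$.

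Suppose that $(x_i,y_{i+1})$ and $(x_{i+1},y_{i+1})$ are consecutive edges of one of these paths, so that neither is in $D$. By rule 3, a point $x$ strictly between $x_i$ and $x_{i+1}$ forms a tight pair with no point other than $y_{i+1}$. So it sends all its mass to $y_{i+1}$.

A point $x\notin[x_i,x_{i+1}]$ sends no mass to $y_{i+1}$. Indeed, suppose it does. If $x$ is on $C$, the support contains a second cycle. If not, $x$ lies on the open arc cut off by another side of the polygon $x_1\cdots x_k$. As $k\ge3$, one of $x_i,x_{i+1}$ is not an end of that side. The chord of $y_{i+1}$ joining this point to $x$ crosses the side, contrary to (1). We conclude that
$$q(y_{i+1})=\pi(x_i,y_{i+1})+\big(P^-(x_{i+1})-P(x_i)\big)+\pi(x_{i+1},y_{i+1}).\tag{2}$$
In the same way, if $(x_i,y_i)$ and $(x_i,y_{i+1})$ are consecutive edges of one of the two paths, then
$$p(x_i)=\pi(x_i,y_i)+\big(Q^-(y_{i+1})-Q(y_i)\big)+\pi(x_i,y_{i+1}).\tag{3}$$

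Assign to the path edges the numbers
$$\theta(x_i,y_i):=P^-(x_i)+\pi(x_i,y_i)-Q(y_i),$$
$$\theta(x_i,y_{i+1}):=P(x_i)-\pi(x_i,y_{i+1})-Q^-(y_{i+1}).$$
Equations (2) and (3) say that consecutive edges get the same number. Moreover, each edge $e=(x,y)$ lies in $S_{\theta(e)}$. For an edge of the first kind, $0<\pi(e)\le q(y)$ gives
$$Q^-(y)+\theta(e)\ \le\ P^-(x)\ <\ Q(y)+\theta(e),$$
and for an edge of the second kind it gives
$$Q^-(y)+\theta(e)\ <\ P(x)\ \le\ Q(y)+\theta(e).$$
In both cases the two open intervals intersect. So each of the two paths lies in a single $S_\theta$. □

Let $\mathcal C'$ be the list obtained in the same way after replacing $Y$ by $-Y$, with its members read as cycles on $X$ and $Y$. For a cycle $C$, let $w(C)=(w_1(C),w_2(C))$ be the alternating sum of $w$ over its edges, which is defined up to sign. Form the zonotope
$$\mathcal Z\ :=\ [-1,1]\cdot(1,0)\ +\sum_{C\in\mathcal C\cup\mathcal C'}[-1,1]\cdot w(C)\ \subset\ \mathbb R^2 .$$
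The next lemma says that $\mathcal Z$ refines the upper part of $\mathcal P$.

**Lemma 2.4** *Every upper edge of $\mathcal P$ is parallel to a nonzero generator of $\mathcal Z$.*

*Proof.* Let the edge have normal $(\lambda,1)$. If $\lambda=0$, it is parallel to $(1,0)$.

Suppose $\lambda>0$. The face of $\Pi$ maximizing $(\lambda,1)\cdot w(\pi)$ is mapped by $w$ onto the given edge. So that face has an edge on which $w$ is not constant. Take a coupling in the relative interior of this edge of $\Pi$. The dimension of the smallest face containing a coupling equals the dimension of the cycle space of its support. So the support contains exactly one cycle $C$, and the edge of $\Pi$ has the direction of the alternating vector of $C$. Therefore $w(C)$ is nonzero and parallel to the given edge of $\mathcal P$. By Proposition 2.3, $C\in\mathcal C$.

If $\lambda<0$, write $x^2y^2+\lambda xy=x^2(-y)^2+|\lambda|\,x(-y)$. The same argument then gives a cycle in $\mathcal C'$. □

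We can now put the pieces together.

*Proof of Theorem 1.4.* List $\mathcal C\cup\mathcal C'$, and sort the set
$$\Lambda:=\{0\}\cup\{-w_2(C)/w_1(C)\ :\ C\in\mathcal C\cup\mathcal C',\ w_1(C)\ne0\}.$$
Choose one $\lambda$ in each of the $O(N^8)$ open intervals of $\mathbb R\setminus\Lambda$. For each chosen $\lambda$, find a vertex $\pi_\lambda$ of $\Pi$ maximizing the linear profit $x^2y^2+\lambda xy$. Output a $\pi_\lambda$ with the largest value of $c(w(\pi_\lambda))$.

To justify this, take any upper vertex of $\mathcal P$. The values of $\lambda$ for which it is the unique maximizer of $(\lambda,1)$ form a nonempty open interval. The finite ends of this interval correspond to upper edges, so they belong to $\Lambda$ by Lemma 2.4. The interval therefore contains a chosen $\lambda$, and $w(\pi_\lambda)$ is the given vertex. So all upper vertices are examined, and the output is optimal.

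Now consider two lists of $n$ points of mass $1/n$. We claim that $\mathcal P$ has at most $n(n-1)+2$ upper vertices. The polygon is the convex hull of the images of the $n!$ permutations, and a sufficiently small perturbation of the points cannot reduce its number of upper vertices. So for this claim we may assume that the points of each list are distinct.

Traverse the upper edges with $\lambda>0$ from left to right, starting from a permutation whose image is the left end of the first one. Over each upper edge, walk along edges of the corresponding face of $\Pi$, strictly increasing the first coordinate of $w$, until the right end is reached. Each step switches between the two perfect matchings of a cycle of tight pairs.

One of these two matchings is the increasing matching $\{(x_i,y_i)\}$ of the vertices of the cycle. This is Proposition 2.2 for $k\ge3$, and is clear for $k=2$. By the rearrangement inequality it has the larger sum $\sum xy$, so it is the matching we switch to. Thus each step sorts an unsorted subsequence of the permutation. This can be done by swapping inverted pairs, so it strictly decreases the number of inversions.

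Hence at most $\binom n2$ upper edges have $\lambda>0$. By reflection, at most $\binom n2$ have $\lambda<0$, and at most one has $\lambda=0$. This proves the claim.

Finally, list the upper vertices by the method of Eisner and Severance [5]. The leftmost and rightmost are the images of the decreasing and the increasing matchings. Given two known upper vertices, maximize the upward normal of the segment joining them, breaking ties by the first coordinate. This either shows that the segment is an edge or yields a new upper vertex between the two. Altogether we solve $O(n^2)$ assignment problems, each in $O(n^3)$ operations. □

The quadratic bound on the number of upper vertices is of the right order. Take $x_i=1+\varepsilon i$, and take points $y_j$ whose pairwise sums are distinct. Up to an additive constant, the profit of a permutation $\sigma$ is
$$\varepsilon\sum_i i\,\big(2y_{\sigma(i)}^2+\lambda y_{\sigma(i)}\big)+O(\varepsilon^2).$$
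As $\lambda$ ranges over $\mathbb R$, the numbers $2y_j^2+\lambda y_j$ take $\binom n2+1$ different strict orders. For small $\varepsilon>0$, each order gives a uniquely optimal permutation, and hence a different upper vertex.

## References

[1] R. Beinert, C. Heiss and G. Steidl, On assignment problems related to Gromov–Wasserstein distances on the real line, *SIAM J. Imaging Sci.* 16 (2023).

[2] S. S. Bhattacharjee, D. Campbell and R. Shome, Globally optimal correspondence-free planar point set alignment, arXiv:2610.10408 (2026).

[3] J. Delon, J. Salomon and A. Sobolevski, Fast transport optimization for Monge costs on the circle, *SIAM J. Appl. Math.* 70 (2010).

[4] T. Dumont, T. Lacombe and F.-X. Vialard, On the existence of Monge maps for the Gromov–Wasserstein problem, *Found. Comput. Math.* 25 (2025).

[5] M. J. Eisner and D. G. Severance, Mathematical techniques for efficient record segmentation in large shared databases, *J. ACM* 23 (1976).

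[6] P. Hrubeš and A. Yehudayoff, Shadows of Newton polytopes, *Computational Complexity Conference* (2021).

[7] F. Mémoli, Gromov–Wasserstein distances and the metric approach to object matching, *Found. Comput. Math.* 11 (2011).

[8] S. Onn, Convex matroid optimization, *SIAM J. Discrete Math.* 17 (2003); arXiv:math/0207136.

[9] S. Onn and U. G. Rothblum, Convex combinatorial optimization, *Discrete Comput. Geom.* 32 (2004).

[10] J. B. Orlin, A faster strongly polynomial minimum cost flow algorithm, *Oper. Res.* 41 (1993).

[11] M. Ryner, J. Kronqvist and J. Karlsson, Globally solving the Gromov–Wasserstein problem for point clouds in low dimensional Euclidean spaces, *NeurIPS* (2023).

[12] T. Vayer, L. Chapel, R. Flamary, R. Tavenard and N. Courty, Optimal transport for structured data with application on graphs, *ICML* (2019).

[13] T. Vayer, R. Flamary, R. Tavenard, L. Chapel and N. Courty, Sliced Gromov–Wasserstein, *NeurIPS* (2019).
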